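\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat\sigma}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
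\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of $\LL^1$-wellposedness for backward SDEs,\\
reflected backward SDEs and second-order backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Touzi and Yang proved that backward SDEs with a Lipschitz generator, together with their reflected and second-order versions, are well posed when the data are uniformly integrable under a family of Girsanov measures. We give a short proof of these three results. Only the $Y$-components of the truncated equations are shown to converge. Their limit is locally bounded, so the equation can be solved anew, with bounded data, up to a stopping time. One stability inequality identifies this local solution with the limit. The processes $Z$ and $K$ and the Skorokhod condition are thus inherited from the bounded theory. The same inequality gives an a priori estimate for $Y$ in the reflected case, and serves to reduce the second-order equation to its bounded version.
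\end{abstract}

\section{Introduction}

A backward SDE is a nonlinear form of the martingale representation theorem. For a Lipschitz generator and square integrable data, it was solved by Pardoux \& Peng \cite{PP90}. The corresponding theory with a c\`adl\`ag obstacle is due to Hamad\`ene \cite{Ham02} and Lepeltier \& Xu \cite{LX05}. The second-order theory is due to Soner, Touzi \& Zhang \cite{STZ12} and Possama\"{\i}, Tan \& Zhou \cite{PTZ18}.

Integrable data are more delicate, because $Z$ then has moments of order $\beta<1$ only. Briand, Delyon, Hu, Pardoux \& Stoica \cite{BDHPS03} treated generators that are strictly sublinear in $z$. Reflected equations with integrable data were studied by Rozkosz \& S{\l}omi\'nski \cite{RS12}, Klimsiak \cite{Kli12} and Bayraktar \& Yao \cite{BY15}. Hu \& Tang \cite{HT18} allowed linear growth in $z$ under a condition slightly stronger than integrability.

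Ren, Touzi \& Yang \cite{RTY} covered all Lipschitz generators by measuring integrability under the Girsanov measures whose drift is bounded by the Lipschitz constant. Their main theorem, for reflected equations, is proved by two successive approximations, first of the terminal value and the generator, then of the obstacle. At each stage $Y^n$, $Z^n$ and $K^n$ are shown to be Cauchy sequences, with the help of the formulas of Tanaka and It\^o, and the Skorokhod condition is recovered through Snell envelopes. For second-order equations, the measurability and dynamic programming arguments are then carried over to $\LL^1$.

In this paper we prove the same three wellposedness theorems without estimating any difference $Z^n-Z^m$ or $K^n-K^m$, and without passing to the limit in the equation or in the Skorokhod condition. The reflected case goes as follows.
\begin{itemize}
\item The solution $Y$ is a Lipschitz function of all the data, obstacle included, for the class (D) norm. A single truncation therefore produces a limit $Y$.
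\item This limit is predictable and c\`adl\`ag, hence bounded up to stopping times $\theta$ which eventually equal $T$. The reflected equation on $[0,\theta]$ with terminal value $Y_\theta$ has bounded data, so it has a solution. By the same Lipschitz property, this solution is $Y$.
\item Under one Girsanov measure the equation is the Doob--Meyer decomposition of a supermartingale of class (D). This gives the moments of $Z$ and $K$.
\end{itemize}
For the second-order equation we again take a limit of solutions with bounded data, so no measurable selection is needed in $\LL^1$.

Apart from textbook stochastic calculus and Karandikar's pathwise integral \cite{Kar95}, we quote two results, Theorems \ref{thm:bounded} and \ref{thm:bounded2}. Both concern \emph{bounded} data. The proofs in \cite{RTY} also start from the square integrable theory, and no result of that paper is used here.

Several ingredients are borrowed. Truncation and the class (D) norm come from \cite{BDHPS03}, and linearization from El Karoui, Peng \& Quenez \cite{EPQ97}. Stopping when $Y$ comes within $\eps$ of the obstacle is a classical device of optimal stopping, used for nonlinear equations by Quenez \& Sulem \cite{QS14} and in \cite{RTY}. For generators independent of $z$, an inequality of the form \eqref{eq:stab} is given by Klimsiak \cite{Kli18}. Both parts of Lemma \ref{lem:ineq} are standard, and appear in some form in \cite{RTY}. Localizing and pasting is the method of Briand \& Hu \cite{BH06}, applied to reflected equations in \cite{BY15}; these works take limits of $Z^n$ on each interval, which is the step we avoid. Section \ref{sec:uniq2} follows \cite{STZ12,RTY}, as does the idea of decomposing a process by using it as an obstacle.

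Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:rbsde} contains the whole proof for backward SDEs and reflected backward SDEs. Sections \ref{sec:uniq2} and \ref{sec:exist2} deal with uniqueness and existence for the second-order equation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Canonical space and local martingale measures}

Let $\Omega$ be the space of continuous paths $[0,T]\to\RR^d$ started at $0$, with canonical process $B$, raw filtration $\FF$ and right limit $\FF^+$. Let $\cT$ be the set of $\FF$-stopping times with values in $[0,T]$. For a probability $\PP$, we write $\FF^{+,\PP}$ for the usual augmentation of $\FF$. For a family $\cP$ of probabilities, $\cF^\cP_t$ is the intersection over $\PP\in\cP$ of the completions of $\cF_t$ under $\PP|_{\cF_t}$, and $\FF^{+,\cP}$ is the right limit of $\FF^\cP$. A property holds $\cP$-q.s.\ if it holds $\PP$-a.s.\ for every $\PP\in\cP$. Path properties are meant almost surely or quasi-surely.

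Let $\widehat a$ be the pathwise density of $\langle B\rangle$, see \cite{Kar95}, and $\hs:=\widehat a^{1/2}$. The set $\overline\cP_S$ consists of the laws $\PP$ under which $B$ is a local martingale with absolutely continuous quadratic variation, $\widehat a$ is positive definite, and $\FF^{+,\PP}$ is the augmented filtration of the Brownian motion $W:=\int\hs^{-1}dB$. Under such a law, $\cF_t^+$ and $\cF_t$ agree up to null sets, and every adapted c\`adl\`ag process is predictable.

\subsection{Spaces and norms}

Let $L_z$ be the constant of Assumption \ref{ass:lip} below. For $\PP\in\overline\cP_S$, let $\cQ(\PP)$ be the set of measures $\QQ$ with
\[
\frac{d\QQ}{d\PP}=\exp\Big(\int_0^T\lambda_s\cdot dW_s-\frac12\int_0^T|\lambda_s|^2ds\Big),
\qquad \lambda\text{ progressive},\quad|\lambda|\le L_z .
\]
We call $\lambda$ the \emph{drift} of $\QQ$, and $W^\QQ:=W-\int\lambda\,ds$ is a $\QQ$-Brownian motion. Two measures whose drifts agree up to a stopping time $\tau$ agree on $\cF^+_\tau$. For $\cP\subseteq\overline\cP_S$ and $\beta\in(0,1)$, set
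\begin{gather*}
\cE^\cP[\zeta]:=\sup_{\PP\in\cP}\sup_{\QQ\in\cQ(\PP)}\EE^\QQ[\zeta],\qquad
\|Y\|_{\cD(\cP)}:=\sup_{\tau\in\cT}\cE^\cP[|Y_\tau|],\qquad
\|Y\|_{\cS^\beta(\cP)}:=\cE^\cP\Big[\sup_t|Y_t|^\beta\Big],\\
\|Z\|_{\cH^\beta(\cP)}:=\cE^\cP\Big[\Big(\int_0^T|\hs_sZ_s|^2ds\Big)^{\beta/2}\Big],\qquad
\|K\|_{\cI^\beta(\cP)}:=\cE^\cP\big[K_T^\beta\big].
\end{gather*}
The spaces $\cS^\beta$, $\cH^\beta$, $\cI^\beta$ consist of the adapted c\`adl\`ag, the progressive, and the predictable c\`adl\`ag nondecreasing processes, respectively, for which these quantities are finite. An adapted c\`adl\`ag process $Y$ belongs to $\cD(\cP)$ if
\[
\lim_{N\to\infty}\sup_{\tau\in\cT}\cE^\cP\big[|Y_\tau|\Ind_{\{|Y_\tau|\ge N\}}\big]=0 .
\]
When $\cP=\{\PP\}$ we write $\cE^\PP$, $\cD(\PP)$, etc., and the filtration is $\FF^{+,\PP}$. By right continuity and Fatou's lemma, allowing $\FF^{+,\PP}$-stopping times changes neither $\cD(\PP)$ nor its norm.

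\section{Main results}\label{sec:main}

We are given an $\cF_T$-measurable random variable $\xi$ and a generator $F_t(\omega,y,z,\sigma)$, progressive in $(t,\omega)$ and Borel in the other variables, jointly. We put $f_t(y,z):=F_t(y,z,\hs_t)$ and $f^0_t:=f_t(0,0)$.

\begin{assumption}\label{ass:lip}
For some constants $L_y,L_z$ and all values of the arguments,\footnote{Suppose the inequality only holds $dt\otimes\PP$-a.e.\ for the measures under consideration. Replace $F_t(\omega,\cdot,\cdot,\sigma)$ by the continuous extension of its restriction to rational $(y,z)$ when this restriction satisfies the inequality, and by $0$ otherwise. This changes $f$ on a null set only.}
\[
|F_t(y,z,\sigma)-F_t(y',z',\sigma)|\le L_y|y-y'|+L_z|\sigma^\intercal(z-z')| .
\]
\end{assumption}

We fix $\kappa\in[0,L_y]$ such that $F_t(y,z,\sigma)-\kappa y$ is nonincreasing in $y$. The choice $\kappa=L_y$ is always possible, and the estimates of \cite{RTY} are written in the normalization $\kappa=0$. The letter $C$ denotes constants depending only on $L_y,L_z,T$ and the exponents involved. The integrability of the data is measured by
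\[
\eta_n(\cP):=\cE^\cP\Big[|\xi|\Ind_{\{|\xi|\ge n\}}+\int_0^T|f^0_s|\Ind_{\{|f^0_s|\ge n\}}ds\Big].
\]

\subsection{$\LL^1$-solution of backward SDE}

Fix $\PP\in\overline\cP_S$. A \emph{supersolution} for $(f,\xi)$ under $\PP$ is a triple $(Y,Z,K)$ such that $Y\in\cD(\PP)$, $Z$ is progressive with $\int_0^T|\hs_sZ_s|^2ds<\infty$ a.s., $K$ is adapted, c\`adl\`ag and nondecreasing with $K_0=0$, and
\begin{equation}\label{eq:main}
Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)ds-\int_t^TZ_s\cdot dB_s+K_T-K_t,\qquad t\in[0,T],\quad\PP\text{-a.s.}
\end{equation}
If $K=0$, we say that $(Y,Z)$ solves BSDE$(f,\xi)$.

\begin{theorem}[{\cite[Theorem 3.6]{RTY}}]\label{thm:bsde}
Let Assumption \ref{ass:lip} hold and $\eta_n(\PP)\to0$. Then BSDE$(f,\xi)$ has a unique solution, and for every $\beta\in(0,1)$,
\begin{align*}
\|Y\|_{\cD(\PP)}&\le e^{\kappa T}\cE^\PP\Big[|\xi|+\int_0^T|f^0_s|ds\Big],\\
\|Y\|_{\cS^\beta(\PP)}+\|Z\|_{\cH^\beta(\PP)}&\le C\Big(\cE^\PP[|\xi|]^\beta+\cE^\PP\Big[\int_0^T|f^0_s|ds\Big]^\beta\Big).
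\end{align*}
\end{theorem}

\subsection{$\LL^1$-solution of reflected backward SDE}

An \emph{obstacle} is an adapted c\`adl\`ag process $S$ with $S_T\le\xi$; this last condition is plainly necessary. A supersolution solves RBSDE$(f,\xi,S)$ if
\[
Y\ge S\qquad\text{and}\qquad\int_0^T(Y_{t-}-S_{t-})dK_t=0,\qquad\PP\text{-a.s.}
\]
We also allow $S\equiv-\infty$, in which case the second condition means $K=0$. The difference of two such infinite obstacles is $0$ by convention. Theorem \ref{thm:bsde} is then a special case of the next result.

\begin{theorem}[{\cite[Theorem 3.8]{RTY}}]\label{thm:rbsde}
Let Assumption \ref{ass:lip} hold, $\eta_n(\PP)\to0$ and $S^+\in\cD(\PP)$. Then RBSDE$(f,\xi,S)$ has a unique solution. It belongs to $(\cS^\beta(\PP)\cap\cD(\PP))\times\cH^\beta(\PP)\times\cI^\beta(\PP)$ for every $\beta\in(0,1)$. Moreover, with $M:=\cE^\PP[|\xi|+\int_0^T|f^0_s|ds]+\|S^+\|_{\cD(\PP)}$,
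\begin{equation}\label{eq:est}
\|Y\|_{\cD(\PP)}\le e^{\kappa T}M,\qquad
\|Y\|_{\cS^\beta(\PP)}+\|Z\|_{\cH^\beta(\PP)}+\|K\|_{\cI^\beta(\PP)}\le CM^\beta .
\end{equation}
\end{theorem}

\begin{remark}
The bounds \eqref{eq:est} add to \cite{RTY}, where $Z$ and $K$ are estimated in terms of $Y$, but no estimate of $Y$ is given in the reflected case; see Remark 3.9 there.
\end{remark}

\subsection{$\LL^1$-solution of second-order backward SDE}

For each $(t,\omega)$, let $\cP(t,\omega)$ be a set of laws under which $B=\omega$ on $[0,t]$ and the law of $B_{t+\cdot}-B_t$ is in $\overline\cP_S$ (with horizon $T-t$). Put $\cP_0:=\cP(0,0)$. The following is \cite[Assumption 3.11]{RTY}, written for unshifted laws as in \cite{PTZ18}.

\begin{assumption}\label{ass:P}
We have $\cP(t,\omega)=\cP(t,\omega_{\cdot\wedge t})$, and the set $\{(t,\omega,\PP):\PP\in\cP(t,\omega)\}$ is analytic. For $\PP\in\cP(t,\omega)$ and $\tau\in\cT$ with $\tau\ge t$:
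\begin{enumerate}[$(i)$]
\item the regular conditional law of $\PP$ given $\cF_\tau$ at $w$ lies in $\cP(\tau(w),w)$ for $\PP$-a.e.\ $w$;
\item if $\nu$ is an $\cF_\tau$-measurable kernel with $\nu(w)\in\cP(\tau(w),w)$ for $\PP$-a.e.\ $w$, then $\int\nu(w)\PP(dw)\in\cP(t,\omega)$.
\end{enumerate}
\end{assumption}

Suppose that $\eta_n(\cP_0)\to0$, and let $(\cY^\PP,\cZ^\PP)$ be the solution of BSDE$(f,\xi)$ under $\PP\in\cP_0$. For $\tau\in\cT$, set
\[
\cP_+(\tau,\PP):=\big\{\PP'\in\cP_0:\ \PP'=\PP\text{ on }\cF_{(\tau+h)\wedge T}\text{ for some }h>0\big\}.
\]
Given $(Y,Z)$ and $\PP'\in\cP_0$, choose progressive processes $a,b$ bounded by $L_y,L_z$ such that
\[
f(Y,Z)-f(\cY^{\PP'},\cZ^{\PP'})=a\,(Y-\cY^{\PP'})+b\cdot\hs(Z-\cZ^{\PP'}),
\]
and let $\QQ^{\PP'}_\tau\in\cQ(\PP')$ have drift $b\Ind_{(\tau,T]}$. The choice of $a,b$ will turn out to be immaterial.

\begin{definition}\label{def:2bsde}
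Let $Y\in\cD(\cP_0)$ be $\FF^{+,\cP_0}$-adapted and let $Z\in\cH^\beta(\cP_0)$ be $\FF^{\cP_0}$-progressive. The pair $(Y,Z)$ is a \emph{supersolution of the 2BSDE} if, under each $\PP\in\cP_0$, it satisfies \eqref{eq:main} for some $K^\PP\in\cI^\beta(\PP)$ with $K_0^\PP=0$. It is a \emph{solution} if, in addition,
\begin{equation}\label{eq:min}
K^\PP_\tau=\essinf_{\PP'\in\cP_+(\tau,\PP)}\EE^{\QQ_\tau^{\PP'}}\big[K_T^{\PP'}\big|\cF^+_\tau\big],
\quad\PP\text{-a.s., for all }\PP\in\cP_0,\ \tau\in\cT .
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.16]{RTY}}]\label{thm:2bsde}
Let Assumptions \ref{ass:lip} and \ref{ass:P} hold and $\eta_n(\cP_0)\to0$. Then the 2BSDE has a unique solution $(Y,Z)\in\cD(\cP_0)\times\cH^\beta(\cP_0)$, for every $\beta\in(0,1)$.
\end{theorem}

In \cite{RTY} the integrability condition is imposed at every $(t,\omega)$. We need it at time $0$ only.

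\section{Wellposedness of reflected backward SDEs}\label{sec:rbsde}

\subsection{Two inequalities and a limit lemma}

\begin{lemma}\label{lem:ineq}
Let $\PP\in\overline\cP_S$ and $\QQ\in\cQ(\PP)$.
\begin{enumerate}[$(i)$]
\item If $X$ is adapted and c\`adl\`ag, and $c:=\sup_\tau\EE^\QQ[|X_\tau|]$, then $\EE^\QQ[\sup_t|X_t|^\beta]\le c^\beta/(1-\beta)$ for $\beta\in(0,1)$.
\item If $\zeta\ge0$ and $0<p<q$, then $\cE^\PP[\zeta^p]\le C\,\EE^\QQ[\zeta^q]^{p/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Stopping when $|X|$ first exceeds $x$ gives $\QQ[\sup_t|X_t|>x]\le1\wedge(c/x)$. Integrate against $\beta x^{\beta-1}dx$.

$(ii)$ For $\QQ'\in\cQ(\PP)$, the density $d\QQ'/d\QQ$ is the stochastic exponential of an integral against $W^\QQ$ with integrand bounded by $2L_z$. Its moment of order $r>1$ under $\QQ$ is thus at most $e^{2r(r-1)L_z^2T}$. Apply H\"older's inequality with $r=q/(q-p)$.
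\end{proof}

Call an adapted c\`adl\`ag process $X$ \emph{square integrable} over $\cP$ if $\sup_{\PP\in\cP}\EE^\PP[\sup_t|X_t|^2]<\infty$. Such a process is in $\cD(\cP)$, by $(ii)$ with $p=3/2$, $q=2$ and $\QQ=\PP$.

\begin{lemma}\label{lem:limit}
Let $X^n\in\cD(\cP)$ satisfy $\|X^m-X^n\|_{\cD(\cP)}\le\eps_n$ for $m\ge n$, where $\eps_n\to0$. Then a subsequence converges uniformly in time, $\cP$-q.s., to some $X\in\cD(\cP)$, and $\|X-X^n\|_{\cD(\cP)}\le\eps_n$.
\end{lemma}

\begin{proof}
Choose $n_j\uparrow\infty$ with $\sum_j\eps_{n_j}^{1/2}<\infty$. By Lemma \ref{lem:ineq}$(i)$, the series $\sum_j\sup_t|X_t^{n_{j+1}}-X_t^{n_j}|^{1/2}$ has finite expectation under each $\PP\in\cP$. So $X^{n_j}$ converges uniformly, q.s., to the adapted process $X:=\limsup_jX^{n_j}$ (set to $0$ where infinite). Fatou's lemma gives the bound. Finally, $X\in\cD(\cP)$ because $|x|\Ind_{\{|x|\ge2N\}}\le2|x-y|+2|y|\Ind_{\{|y|\ge N\}}$.
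\end{proof}

\subsection{A priori estimates}

For the rest of this section, $\PP\in\overline\cP_S$ is fixed and dropped from the notation. Data may be measurable for the augmented filtration, and all generators satisfy Assumption \ref{ass:lip} with the same $L_y,L_z,\kappa$. We write $Z$ for $\hs Z$, so that the equation is driven by $W$. All estimates come from the next lemma.

\begin{lemma}\label{lem:linear}
Let $\tau\le\rho$ be stopping times, and let $X\in\cD$ satisfy
\[
dX_t=-(a_tX_t+b_t\cdot V_t+\varphi_t)dt-dA_t+V_t\cdot dW_t\qquad\text{on }(\tau,\rho].
\]
Here $|a|\le L_y$, $|b|\le L_z$, $\int_0^T|V_s|^2ds<\infty$ a.s., $\cE[\int_0^T|\varphi_s|ds]<\infty$, and $A$ is adapted, c\`adl\`ag, and either nondecreasing or nonincreasing. Let $\QQ\in\cQ$ have drift $b$ on $(\tau,\rho]$, and put $\Gamma_t:=\exp\int_\tau^ta_sds$. Then
\[
N_t:=\Gamma_tX_t+\int_\tau^t\Gamma_s(\varphi_sds+dA_s)=X_\tau+\int_\tau^t\Gamma_sV_s\cdot dW_s^\QQ
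\]
is a uniformly integrable $\QQ$-martingale on $[\tau,\rho]$. In particular, $X_\tau=\EE^\QQ[N_\rho|\cF_\tau^+]$.
\end{lemma}

\begin{proof}
The identity is the product rule. The process $R_t:=\Gamma_tX_t+\int_\tau^t\Gamma_s\varphi_sds$ is of class (D) under $\QQ$. The times $\rho_j:=\rho\wedge\inf\{t\ge\tau:\int_\tau^t|V_s|^2ds\ge j\}$ equal $\rho$ for large $j$, a.s., and
$\EE^\QQ[\int_\tau^{\rho_j}\Gamma_sdA_s]=\EE^\QQ[X_\tau-R_{\rho_j}]$ is bounded in $j$. By monotone convergence, $\int_\tau^\rho\Gamma_sdA_s$ is $\QQ$-integrable. Hence the local martingale $N$ is of class (D).
\end{proof}

\begin{proposition}[Stability and comparison]\label{prop:stab}
Let $(Y,Z,K)$ solve RBSDE$(f,\xi,S)$ and let $(Y',Z',K')$ solve RBSDE$(f',\xi',S')$. Write $\delta Y:=Y-Y'$, and so on, and $\varphi:=(f-f')(Y',Z')$. Then
\begin{equation}\label{eq:stab}
\|\delta Y\|_\cD\le e^{\kappa T}\Big(\cE\Big[|\delta\xi|+\int_0^T|\varphi_s|ds\Big]+\|\delta S\|_\cD\Big).
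\end{equation}
If $\xi\le\xi'$, $\varphi\le0$ and $S\le S'$, then $Y\le Y'$.
\end{proposition}

\begin{proof}
Taking difference quotients in $y$ and in $z$, we write
\begin{equation}\label{eq:lin}
f(Y,Z)-f'(Y',Z')=a\,\delta Y+b\cdot\delta Z+\varphi,\qquad-L_y\le a\le\kappa,\quad|b|\le L_z .
\end{equation}
Fix a stopping time $\tau$, a number $\eps>0$, and $\QQ\in\cQ$ with drift $b$ on $(\tau,T]$. Set
\[
\rho:=T\wedge\inf\{t\ge\tau:Y_t\le S_t+\eps\}.
\]
On $(\tau,\rho]$ we have $Y_--S_-\ge\eps$, so $K$ is constant on $[\tau,\rho]$. Also, either $\rho=T$, or $Y_\rho\le S_\rho+\eps$ and $Y'_\rho\ge S'_\rho$. In both cases $\delta Y_\rho\le(\delta\xi)^++(\delta S_\rho)^++\eps$.

We may assume $\cE[\int_0^T\varphi_s^+ds]<\infty$: this holds in the comparison statement, and \eqref{eq:stab} is trivial otherwise. Apply Lemma \ref{lem:linear} to $\delta Y$, with source term $\varphi^+$ and the nonincreasing process $A:=-K'-\int\varphi^-ds$. Since $\Gamma\le e^{\kappa T}$,
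\[
\delta Y_\tau\le e^{\kappa T}\,\EE^\QQ\Big[(\delta\xi)^++\int_0^T\varphi_s^+ds+(\delta S_\rho)^++\eps\,\Big|\,\cF_\tau^+\Big].
\]
Letting $\eps\to0$ proves the comparison statement.

Now suppose that the right-hand side of \eqref{eq:stab} is finite. The same argument, with the same $a,b,\QQ$, bounds $-\delta Y_\tau$ by the negative parts, using the time $\rho'$ defined from $(Y',S')$. With $\bar\rho:=\rho$ on $\{\delta Y_\tau\ge0\}$ and $\bar\rho:=\rho'$ elsewhere, we get
\[
\EE^\QQ[|\delta Y_\tau|]\le e^{\kappa T}\,\EE^\QQ\Big[|\delta\xi|+\int_0^T|\varphi_s|ds+|\delta S_{\bar\rho}|+\eps\Big].
\]
The left-hand side depends only on the drift of $\QQ$ before $\tau$, which is arbitrary. Taking the supremum over this drift and over $\tau$, and letting $\eps\to0$, gives \eqref{eq:stab}.
\end{proof}

\begin{proposition}\label{prop:ZK}
Let $(Y,Z,K)$ be a supersolution with $c:=\|Y\|_\cD+\cE[\int_0^T|f^0_s|ds]<\infty$. Then $\|Y\|_{\cS^\beta}+\|Z\|_{\cH^\beta}+\|K\|_{\cI^\beta}\le Cc^\beta$ for every $\beta\in(0,1)$.
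\end{proposition}

\begin{proof}
The bound on $Y$ is Lemma \ref{lem:ineq}$(i)$. Write $f(Y,Z)=aY+b\cdot Z+f^0$ as in \eqref{eq:lin}, and let $\QQ$ have drift $b$. By Lemma \ref{lem:linear},
\[
N_t=\Gamma_tY_t+\int_0^t\Gamma_s(f^0_sds+dK_s)=Y_0+\int_0^t\Gamma_sZ_s\cdot dW^\QQ_s
\]
is a $\QQ$-martingale on $[0,T]$, and $e^{-L_yT}\le\Gamma\le e^{L_yT}$. The equality $\EE^\QQ[N_T]=Y_0$ gives $\EE^\QQ[K_T]\le Cc$. Hence $\EE^\QQ[|N_\tau-Y_0|]\le\EE^\QQ[|N_T-Y_0|]\le Cc$ for all $\tau$. Fix $\gamma\in(\beta,1)$. By Jensen's inequality, the Burkholder--Davis--Gundy inequality and Lemma \ref{lem:ineq}$(i)$,
\[
\EE^\QQ[K_T^\gamma]\le Cc^\gamma,\qquad
\EE^\QQ\Big[\Big(\int_0^T|Z_s|^2ds\Big)^{\gamma/2}\Big]\le C\,\EE^\QQ\Big[\sup_t|N_t-Y_0|^\gamma\Big]\le Cc^\gamma .
\]
Conclude by Lemma \ref{lem:ineq}$(ii)$ with $(p,q)=(\beta,\gamma)$.
\end{proof}

\subsection{Existence and uniqueness}\label{sec:exist}

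We use the classical theory in the following form.

\begin{theorem}[\cite{PP90} for $S\equiv-\infty$; \cite{Ham02,LX05}]\label{thm:bounded}
If $f$ is Lipschitz and $\xi$, $f^0$, $S^+$ are bounded, then RBSDE$(f,\xi,S)$ has a solution with $Y$ square integrable.
\end{theorem}

The conclusion persists if $\int_0^T|f^0_s|ds$, rather than $f^0$, is bounded. Indeed, put $R_t:=\int_0^tf^0_sds$, apply the theorem to the data $\big(f_t(y-R_t,z)-f^0_t,\ \xi+R_T,\ S+R\big)$, and subtract $R$ from the solution.

\begin{proof}[Proof of Theorems \ref{thm:bsde} and \ref{thm:rbsde}]
\textbf{Uniqueness and estimates.} By \eqref{eq:stab}, two solutions have the same $Y$. Then $Z$ is determined by $[Y,W]=\int Z\,ds$, and $K$ by \eqref{eq:main}. Next, $(0,0,0)$ solves RBSDE$(0,0,S\wedge0)$. Applying \eqref{eq:stab} with this solution gives $\|Y\|_\cD\le e^{\kappa T}M$, and Proposition \ref{prop:ZK} gives the rest of \eqref{eq:est}. It remains to prove existence.

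\medskip\noindent\textbf{Step 1: the candidate $Y$.} Let $[x]_n:=(-n)\vee(x\wedge n)$, and
\[
\xi^n:=[\xi]_n,\qquad f^n:=f-f^0+[f^0]_n,\qquad S^n:=S\wedge n .
\]
Then $S^n_T\le\xi^n$, and Theorem \ref{thm:bounded} provides a solution $(Y^n,Z^n,K^n)$ of RBSDE$(f^n,\xi^n,S^n)$. By hypothesis,
\[
\eps_n:=\eta_n+\sup_\tau\cE\big[S_\tau^+\Ind_{\{S_\tau^+\ge n\}}\big]\longrightarrow0,
\]
and \eqref{eq:stab} gives $\|Y^m-Y^n\|_\cD\le e^{\kappa T}\eps_n$ for $m\ge n$. By Lemma \ref{lem:limit}, there is $Y\in\cD$ with $\|Y-Y^n\|_\cD\to0$, $Y\ge S$ and $Y_T=\xi$.

\medskip\noindent\textbf{Step 2: $Y$ is a solution locally.} The process $Y$ is c\`adl\`ag and predictable, and $Y_0$ is constant. It is therefore locally bounded \cite[VIII.11]{DM82}: one stops at a time announcing its first exit from $[-k,k]$. So there are stopping times $\theta_k\uparrow T$, equal to $T$ for large $k$ a.s., such that $Y_{\cdot\wedge\theta_k}$ and $\int_0^{\theta_k}|f^0_s|ds$ are bounded.

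Fix $\theta=\theta_k$. As $S\le Y$, the obstacle $S_{\cdot\wedge\theta}$ is bounded from above and $S_\theta\le Y_\theta$. Hence
\[
\text{RBSDE}\big(f\Ind_{[0,\theta]},\,Y_\theta,\,S_{\cdot\wedge\theta}\big)
\]
has a solution $(\bar Y^k,\bar Z^k,\bar K^k)$, by the bounded theory. On the other hand, the stopped triple $(Y^n_{\cdot\wedge\theta},Z^n\Ind_{[0,\theta]},K^n_{\cdot\wedge\theta})$ solves RBSDE$(f^n\Ind_{[0,\theta]},Y^n_\theta,S^n_{\cdot\wedge\theta})$. By \eqref{eq:stab},
\[
\|\bar Y^k-Y^n_{\cdot\wedge\theta}\|_\cD\le e^{\kappa T}\big(\|Y-Y^n\|_\cD+\eps_n\big)\longrightarrow0 .
\]
Thus $\bar Y^k=Y_{\cdot\wedge\theta_k}$. In other words, $(Y,\bar Z^k,\bar K^k)$ satisfies both the equation and the Skorokhod condition on $[0,\theta_k]$.

\medskip\noindent\textbf{Step 3: pasting.} On $[0,\theta_k]$, the process $Y$ determines $\bar Z^k$ through $[Y,W]$, and then $\bar K^k$ through the equation. So the pairs $(\bar Z^k,\bar K^k)$ are the restrictions of a single pair $(Z,K)$. Since $\theta_k=T$ for large $k$, a.s., the triple $(Y,Z,K)$ solves RBSDE$(f,\xi,S)$.
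\end{proof}

\section{Second-order backward SDE: representation and uniqueness}\label{sec:uniq2}

We first record how variables are compared under different measures. An $\cF_t^{+,\cP_0}$-measurable variable agrees, under each $\PP\in\cP_0$, with an $\cF_t^+$-measurable one outside a null set belonging to $\cF_t^+$. Suppose that $\rho\in\cT$ takes finitely many values and that $\PP'=\PP$ on $\cF^+_\rho$. Then an $\FF^{+,\cP_0}$-adapted c\`adl\`ag process, stopped at $\rho$, has a version common to $\PP$ and $\PP'$, and so does its semimartingale decomposition. For a supersolution under both measures, this gives
\begin{equation}\label{eq:sameK}
K^{\PP'}=K^\PP\quad\text{on }[0,\rho].
\end{equation}
Every $\PP'\in\cP_+(\tau,\PP)$ agrees with $\PP$ on $\cF_\rho^+$ for some such $\rho\ge\tau$. Variables like $\cY_\tau^{\PP'}$ are always taken $\cF_\tau^+$-measurable, so relations between them hold $\PP$-a.s.\ if and only if they hold $\PP'$-a.s.

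\begin{theorem}\label{thm:rep}
A supersolution $(Y,Z)$ of the 2BSDE satisfies $Y_\tau\ge\cY_\tau^{\PP'}$ for all $\PP'\in\cP_+(\tau,\PP)$. It is a solution if and only if
\begin{equation}\label{eq:rep}
Y_\tau=\esssup_{\PP'\in\cP_+(\tau,\PP)}\cY_\tau^{\PP'},\quad\PP\text{-a.s., for all }\PP\in\cP_0,\ \tau\in\cT .
\end{equation}
In particular, the 2BSDE has at most one solution.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:linear} under $\PP'$, on $[\tau,T]$, with $X=Y-\cY^{\PP'}$, $\varphi=0$, $A=K^{\PP'}$ and $\QQ=\QQ_\tau^{\PP'}$. It gives $Y_\tau-\cY_\tau^{\PP'}=\EE^\QQ[\int_\tau^T\Gamma_sdK_s^{\PP'}|\cF^+_\tau]$. By \eqref{eq:sameK},
\[
0\le e^{-L_yT}\Delta^{\PP'}\le Y_\tau-\cY^{\PP'}_\tau\le e^{L_yT}\Delta^{\PP'},
\qquad\text{where }\Delta^{\PP'}:=\EE^{\QQ_\tau^{\PP'}}\big[K_T^{\PP'}\big|\cF_\tau^+\big]-K_\tau^\PP .
\]
Taking essential infima over $\PP'$ shows that \eqref{eq:min} and \eqref{eq:rep} are equivalent. Formula \eqref{eq:rep} determines $Y$, and $[Y,B]=\int\widehat aZ\,ds$ determines $Z$.
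\end{proof}

\section{Second-order backward SDE: existence}\label{sec:exist2}

\subsection{Bounded data}

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{PTZ18}}]\label{thm:bounded2}
Let Assumptions \ref{ass:lip} and \ref{ass:P} hold, and let $\xi$ and $F(0,0,\cdot)$ be bounded. There is an $\FF^{+,\cP_0}$-adapted c\`adl\`ag process $Y$, square integrable over $\cP_0$, such that for every $\PP\in\cP_0$:
\begin{enumerate}[$(i)$]
\item $Y$ is the first component of a supersolution for $(f,\xi)$ under $\PP$, with $\EE^\PP[(K_T^\PP)^2]<\infty$;
\item $Y_t=\esssup\{\cY_t^{\PP'}:\PP'\in\cP_0,\ \PP'=\PP\text{ on }\cF_t^+\}$, $\PP$-a.s., for every $t\in[0,T]$.
\end{enumerate}
\end{theorem}

In the notation of \cite{PTZ18}, the generator is $-F_t(y,a^{-1/2}z,a^{1/2})$, and the orthogonal martingales vanish because $\cP_0\subseteq\overline\cP_S$. The process $Y$ is the right limit of a universally measurable value function. Possama\"{\i}, Rodrigues \& Saplaouras \cite{PRS26a,PRS26b} have recently reworked this construction in greater generality, repairing some points of earlier proofs.

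Property $(ii)$ concerns deterministic times. We extend it to stopping times by the usual pasting of measures.

\begin{lemma}\label{lem:paste}
In the setting of Theorem \ref{thm:bounded2}, for all $\PP\in\cP_0$ and $\tau\in\cT$,
\[
\inf_{\PP'\in\cP_+(\tau,\PP)}\EE^\PP\big[Y_\tau-\cY_\tau^{\PP'}\big]\le0 .
\]
\end{lemma}

\begin{proof}
Fix $h>0$. The stopping time $\rho:=(h\lceil\tau/h\rceil+h)\wedge T$ takes finitely many values, and $(\tau+h)\wedge T\le\rho\le\tau+2h$. Each essential supremum in $(ii)$ is the supremum of a countable subfamily, and $\cF_t^+=\cF_t$ up to $\PP$-null sets. So there are a countable partition $(A_i)$ of $\Omega$, times $t_i$ and measures $\PP_i\in\cP_0$ such that
\[
A_i\in\cF_{t_i},\qquad\rho=t_i\text{ on }A_i,\qquad\PP_i=\PP\text{ on }\cF^+_{t_i},\qquad
Y_{t_i}\le\cY_{t_i}^{\PP_i}+h\ \text{ a.s.\ on }A_i .
\]
Let $\PP':=\sum_i\PP_i[\,\cdot\cap A_i]$. This is the concatenation of $\PP$ at time $\rho$ with the kernel that equals, on $A_i$, the conditional law of $\PP_i$ given $\cF_{t_i}$. By Assumption \ref{ass:P}, $\PP'\in\cP_0$. Moreover $\PP'=\PP$ on $\cF_\rho^+$, so $\PP'\in\cP_+(\tau,\PP)$.

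The measures $\PP'$ and $\PP_i$ coincide on subsets of $A_i\in\cF_{t_i}$. Hence $\Ind_{A_i}\cY^{\PP'}$ and $\Ind_{A_i}\cY^{\PP_i}$ solve the same backward SDE on $[t_i,T]$, and are equal by uniqueness. It follows that $Y_\rho-\cY_\rho^{\PP'}\le h$, $\PP'$-a.s.

Apply Lemma \ref{lem:linear} under $\PP'$ to $Y-\cY^{\PP'}$ on $[\tau,\rho]$, with zero drift before $\tau$. Using Lemma \ref{lem:ineq}$(ii)$ and \eqref{eq:sameK}, we get
\[
\EE^\PP\big[Y_\tau-\cY_\tau^{\PP'}\big]
\le e^{L_yT}\Big(h+\cE^{\PP'}\big[K^{\PP'}_\rho-K^{\PP'}_\tau\big]\Big)
\le C\Big(h+\EE^\PP\big[(K^\PP_\rho-K^\PP_\tau)^2\big]^{1/2}\Big).
\]
This tends to $0$ with $h$, by right continuity and dominated convergence.
\end{proof}

\subsection{Existence by truncation}

\begin{proof}[Proof of Theorem \ref{thm:2bsde}]
Uniqueness is contained in Theorem \ref{thm:rep}. Write $\eta_n:=\eta_n(\cP_0)$, $\xi^n:=[\xi]_n$ and $F^n:=F-F(0,0,\cdot)+[F(0,0,\cdot)]_n$. Let $Y^n$ be the process given by Theorem \ref{thm:bounded2} for these data, and $\cY^{n,\PP}$ the solution of BSDE$(f^n,\xi^n)$ under $\PP$.

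\medskip\noindent\textbf{Step 1: the candidate $Y$.} Fix $m\ge n$. Let $U$ and $\cU^\PP$ be the analogous processes for the terminal value $|\xi^m-\xi^n|$ and the generator
\[
G_t(y,z,\sigma):=L_y|y|+L_z|\sigma^\intercal z|+|F^m_t-F^n_t|(0,0,\sigma).
\]
Both $\cY^{m,\PP}-\cY^{n,\PP}$ and its negative solve backward SDEs whose Lipschitz generators are at most $G$. By comparison, $|\cY^{m,\PP}-\cY^{n,\PP}|\le\cU^\PP$ for every $\PP$. Property $(ii)$ and right continuity then give $|Y^m-Y^n|\le U$, q.s.

Since $G\ge L_z|\sigma^\intercal z|$, property $(i)$ shows that $U$ is a nonnegative local supermartingale under every $\QQ\in\cQ(\PP)$, $\PP\in\cP_0$. Therefore, by $(ii)$ at time $0$ and Theorem \ref{thm:bsde},
\[
\EE^\QQ\big[|Y^m_\tau-Y^n_\tau|\big]\le\EE^\QQ[U_0]\le\sup_{\PP'\in\cP_0}\EE^{\PP'}\big[\cU_0^{\PP'}\big]\le e^{L_yT}\eta_n,\qquad\tau\in\cT .
\]
Lemma \ref{lem:limit} provides an $\FF^{+,\cP_0}$-adapted $Y\in\cD(\cP_0)$ with $Y_T=\xi$ and $\|Y-Y^n\|_{\cD(\cP_0)}\le e^{L_yT}\eta_n$.

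\medskip\noindent\textbf{Step 2: $Y$ is a supersolution.} Fix $\PP\in\cP_0$. Being a supersolution, $Y^n$ solves RBSDE$(f^n,\xi^n,Y^n)$, for which the Skorokhod condition is trivial. By Theorem \ref{thm:rbsde}, RBSDE$(f,\xi,Y)$ has a solution $(\bar Y,Z^\PP,K^\PP)$. By \eqref{eq:stab},
\[
\|\bar Y-Y^n\|_{\cD(\PP)}\le e^{\kappa T}\big(\eta_n+\|Y-Y^n\|_{\cD(\PP)}\big)\longrightarrow0 .
\]
So $\bar Y=Y$. By \eqref{eq:est}, the quantity $\|Z^\PP\|_{\cH^\beta(\PP)}+\|K^\PP\|_{\cI^\beta(\PP)}$ is bounded uniformly in $\PP$.

The processes $Z^\PP$ are aggregated in the standard way. By \cite{Kar95}, the covariation $[Y,B]_t$ is, under every $\PP\in\cP_0$, the almost sure limit of the same sequence of Borel functions of the stopped path $(Y,B)_{\cdot\wedge t}$. So there is an $\cF_t^{+,\cP_0}$-measurable $H_t$ which equals $\int_0^t\widehat a_sZ_s^\PP ds$, $\PP$-a.s., for every $\PP$. With $t_j:=2^{-j}\lfloor2^jt\rfloor$ and $H_s:=0$ for $s\le0$, define componentwise
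\[
Z_t:=\widehat a_t^{-1}\limsup_{j\to\infty}2^j\big(H_{t_j-2^{-j}}-H_{t_j-2^{1-j}}\big),
\]
and $Z_t:=0$ where this is not finite or not defined. Then $Z$ is $\FF^{\cP_0}$-progressive. By Lebesgue's differentiation theorem, $Z=Z^\PP$, $dt\otimes\PP$-a.e. Hence $(Y,Z)$ is a supersolution of the 2BSDE for every $\beta\in(0,1)$.

\medskip\noindent\textbf{Step 3: minimality.} Let $\PP'\in\cP_+(\tau,\PP)$. By Theorem \ref{thm:rep}, $Y_\tau-\cY_\tau^{\PP'}\ge0$. By Step 1, and by \eqref{eq:stab} under $\PP'$,
\[
\EE^\PP\big[Y_\tau-\cY_\tau^{\PP'}\big]\le\EE^\PP\big[Y^n_\tau-\cY_\tau^{n,\PP'}\big]+2e^{L_yT}\eta_n .
\]
Take the infimum over $\PP'$, apply Lemma \ref{lem:paste}, and let $n\to\infty$. The infimum of the left-hand side is $0$, which proves \eqref{eq:rep}. By Theorem \ref{thm:rep}, $(Y,Z)$ is a solution.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BY15} E.~Bayraktar and S.~Yao. Doubly reflected BSDEs with integrable parameters and related Dynkin games. \emph{Stochastic Process. Appl.}, 125:4489--4542, 2015.

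\bibitem{BDHPS03} P.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux and L.~Stoica. $L^p$ solutions of backward stochastic differential equations. \emph{Stochastic Process. Appl.}, 108:109--129, 2003.

\bibitem{BH06} P.~Briand and Y.~Hu. BSDE with quadratic growth and unbounded terminal value. \emph{Probab. Theory Related Fields}, 136:604--618, 2006.

\bibitem{DM82} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem{EPQ97} N.~El Karoui, S.~Peng and M.-C.~Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance}, 7:1--71, 1997.

\bibitem{Ham02} S.~Hamad\`ene. Reflected BSDE's with discontinuous barrier and application. \emph{Stoch. Stoch. Rep.}, 74:571--596, 2002.

\bibitem{HT18} Y.~Hu and S.~Tang. Existence of solution to scalar BSDEs with $L\exp\big(\sqrt{\frac2\lambda\log(1+L)}\big)$-integrable terminal values. \emph{Electron. Commun. Probab.}, 23, no.~27, 2018.

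\bibitem{Kar95} R.~L.~Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.}, 57:11--18, 1995.

\bibitem{Kli12} T.~Klimsiak. Reflected BSDEs with monotone generator. \emph{Electron. J. Probab.}, 17, no.~107, 2012.

\bibitem{Kli18} T.~Klimsiak. Non-semimartingale solutions of reflected BSDEs and applications to Dynkin games. arXiv:1804.10880.

\bibitem{LX05} J.-P.~Lepeltier and M.~Xu. Penalization method for reflected backward stochastic differential equations with one r.c.l.l.\ barrier. \emph{Statist. Probab. Lett.}, 75:58--66, 2005.

\bibitem{PP90} E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.}, 14:55--61, 1990.

\bibitem{PRS26a} D.~Possama\"{\i}, M.~Rodrigues and A.~Saplaouras. Aggregation of value processes for semi-martingale BSDEs with jumps. arXiv:2609.25126.

\bibitem{PRS26b} D.~Possama\"{\i}, M.~Rodrigues and A.~Saplaouras. Mind the jumps: well-posedness of semi-martingale 2BSDEs. arXiv:2507.01767.

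\bibitem{PTZ18} D.~Possama\"{\i}, X.~Tan and C.~Zhou. Stochastic control for a class of nonlinear kernels and applications. \emph{Ann. Probab.}, 46:551--603, 2018.

\bibitem{QS14} M.-C.~Quenez and A.~Sulem. Reflected BSDEs and robust optimal stopping for dynamic risk measures with jumps. \emph{Stochastic Process. Appl.}, 124:3031--3054, 2014.

\bibitem{RTY} Z.~Ren, N.~Touzi and J.~Yang. Nonlinear predictable representation and $\LL^1$-solutions of backward SDEs and second-order backward SDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58(2), 2022. Numbering as in arXiv:1808.05816.

\bibitem{RS12} A.~Rozkosz and L.~S{\l}omi\'nski. $L^p$ solutions of reflected BSDEs under monotonicity condition. \emph{Stochastic Process. Appl.}, 122:3875--3900, 2012.

\bibitem{STZ12} H.~M.~Soner, N.~Touzi and J.~Zhang. Wellposedness of second order backward SDEs. \emph{Probab. Theory Related Fields}, 153:149--190, 2012.

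\end{thebibliography}

\end{document}
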